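# A short proof of the cylindrical KdV approximation for the radial Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hornick, Pelinovsky and Schneider proved that the cylindrical KdV equation approximates long radial waves of a regularized Boussinesq equation, with error $O(\varepsilon^{7/2})$ over distances $O(\varepsilon^{-3})$. We give a short, self-contained proof. One exact energy identity for a first-order system yields both existence and the error bound. The proof needs $H^5$ regularity instead of $H^{17/2+}$, and it produces smooth solutions that exist for all larger radii. A supplement shows that the zero-mean hypothesis can be removed.

## 1. Known and new results

Consider the radial regularized Boussinesq equation, with the radius $r$ as evolution variable,

$$
(\partial_r^2+r^{-1}\partial_r)(u-u_{tt}+u^2)=u_{tt},\qquad t\in\mathbb R, \tag{1}
$$

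and the cylindrical Korteweg–de Vries (cKdV) equation

$$
2A_\rho+\rho^{-1}A+A_{\tau\tau\tau}=(A^2)_\tau,\qquad \tau\in\mathbb R. \tag{2}
$$

All functions are real-valued. Fix $0<\rho_0<\rho_1$ and $C_1>0$. For $0<\varepsilon<1$ put

$$
\rho=\varepsilon^3r,\qquad \tau=\varepsilon(t-r),\qquad r_0=\rho_0\varepsilon^{-3},\qquad I=[\rho_0\varepsilon^{-3},\rho_1\varepsilon^{-3}].
$$

The main theorem of Hornick, Pelinovsky and Schneider is the following.

**Theorem A** ([1, Theorem 1]). *Let $s_A>17/2$. There are $\varepsilon_0,C_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. Let $A\in C([\rho_0,\rho_1];H^{s_A})$ solve (2), with*

$$
\sup_\rho\big(\|A\|_{H^{s_A}}+\|\partial_\tau^{-1}A\|_{H^{s_A-2}}\big)\le C_1 .
$$

*Then (1) has a solution with $(u,u_r)\in C(I;H^s\times H^s)$, $s>1/2$, such that*

$$
\sup_{r\in I}\,\sup_{t\in\mathbb R}\,\big|u(r,t)-\varepsilon^2A(\varepsilon^3r,\varepsilon(t-r))\big|\le C_0\varepsilon^{7/2}. \tag{3}
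$$

To my knowledge, the proof in [1] is the only one available. It substitutes $v=u+u^2$ and expands the inverse substitution in a power series. It then estimates the residual and its antiderivative, and closes the argument with separate $L^2$ and $H^1$ energy computations. For the planar "good" Boussinesq equation, the KdV limit is known at much lower regularity [2, 3, 4]. Those works use dispersive estimates and do not treat (1).

The main contribution here is a much shorter proof, given in full in Section 2. It yields a stronger statement.

**Theorem 1.** *There are $\varepsilon_0,C_0>0$, depending only on $\rho_0,\rho_1,C_1$, such that the following holds for $0<\varepsilon<\varepsilon_0$. Let $A\in C([\rho_0,\rho_1];H^5)$ solve (2), with*

$$
\sup_\rho\|A\|_{H^5}\le C_1,\qquad A(\rho_0,\cdot)=B_0',\qquad \|B_0\|_{L^2}\le C_1 .
$$

*Then (1) has a solution $u$ that belongs to $C^\infty([r_0,\infty);H^s)$ for every $s$ and satisfies*

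$$
\sup_{r\in I}\big\|u(r,\cdot)-\varepsilon^2A(\varepsilon^3r,\varepsilon(\cdot-r))\big\|_{H^1}\le C_0\varepsilon^{7/2}.
$$

Theorem A follows, for every $s>1/2$ at once, by taking $B_0=\partial_\tau^{-1}A(\rho_0,\cdot)$ and using $\|\phi\|_{L^\infty}\le\|\phi\|_{H^1}$.

The condition $B_0\in L^2$ is a zero-mean condition, which [1, Remark 2] describes as the major new difficulty of the cylindrical problem. Section 4, which is not needed for Theorem A, removes it.

**Theorem 2.** *In Theorem 1, replace $\|B_0\|_{L^2}\le C_1$ by $\|B_0\|_{L^\infty}\le C_1$. Then (1) has a solution of the same regularity that satisfies (3). In particular, this applies whenever $\|A(\rho_0,\cdot)\|_{L^1}\le C_1$, whatever the mean of $A(\rho_0,\cdot)$.*

**Credit.** The tools are classical.

- Lemma 1 is a relative energy identity in the sense of Dafermos [5] and DiPerna [6]. See [7] for dispersive systems.
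- Writing a Boussinesq equation as a first-order system, and using its energy to continue small solutions in $H^1\times L^2$, follows [8, 9].
- Adding a term of the form (approximation) × (error)² to the energy is standard in KdV justifications, and is also done in [1].
- Correctors for first-order long-wave systems are used, for example, in [10].

What is new is the formulation (4) of the radial problem, in which the whole error estimate reduces to one identity. No result from the cited papers is used.

## 2. Proof of Theorem 1

Write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\mathbb R)$ and $L^\infty(\mathbb R)$. Set $H^\infty=\bigcap_kH^k$ and

$$
X=H^1\times L^2,\qquad \|(u,q)\|_X^2=\|u\|^2+\|u_t\|^2+\|q\|^2 .
$$

Constants implied by $\lesssim$ depend only on $\rho_0,\rho_1,C_1$.

We solve the system

$$
(u-u_{tt}+u^2)_r+q_t=0,\qquad q_r+\frac qr+u_t=0. \tag{4}
$$

It implies (1): apply $\partial_r+r^{-1}$ to the first equation and subtract $\partial_t$ of the second. The *residuals* of an arbitrary pair $(U,Q)$ are

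$$
f=(U-U_{tt}+U^2)_r+Q_t,\qquad g=Q_r+\frac Qr+U_t .
$$

### Step 1. The energy identity

**Lemma 1.** *Let $J\subset(0,\infty)$ be an interval. Let $(u,q)\in C^1(J;X)$ solve (4), and let $(U,Q)\in C^1(J;X)$ have residuals $f(r),g(r)\in L^2$. Put $R=u-U$, $P=q-Q$ and*

$$
E=\int\Big(P^2+R_t^2+R^2+2UR^2+\tfrac43R^3\Big)\,dt .
$$

*Then*

$$
\frac12\frac{dE}{dr}=-\int\Big(U_rR^2+\frac{P^2}{r}+fR+gP\Big)\,dt. \tag{5}
$$

*Moreover, if $\|u\|_\infty,\|U\|_\infty\le\frac14$, then*

$$
\tfrac12\|(R,P)\|_X^2\le E\le\tfrac32\|(R,P)\|_X^2. \tag{6}
$$

*Proof.* Subtraction gives

$$
(R-R_{tt}+2UR+R^2)_r+P_t=-f\quad\text{in }H^{-1},\qquad P_r+\frac Pr+R_t=-g\quad\text{in }L^2 .
$$

Pair the first equation with $R\in H^1$ and the second with $P\in L^2$, and add. The terms $\langle P_t,R\rangle$ and $\langle R_t,P\rangle$ cancel. Identity (5) now follows from

$$
\langle (R-R_{tt})_r,R\rangle=\tfrac12\tfrac{d}{dr}\|R\|_{H^1}^2,\qquad R\,(2UR+R^2)_r=\big(UR^2+\tfrac23R^3\big)_r+U_rR^2 .
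$$

For (6), note that $|2U+\frac43R|=|\frac23U+\frac43u|\le\frac12$. ∎

### Step 2. Small solutions are global

**Lemma 2.** *Let $u_0,q_0\in H^\infty$ and $\|(u_0,q_0)\|_X\le\frac18$. Then (4) has a solution $(u,q)\in C^\infty([r_0,\infty);X)$ with these data at $r_0$. It satisfies $\|u\|_\infty\le\frac14$, and $u\in C^\infty([r_0,\infty);H^k)$ for every $k$.*

*Proof.* Work in the ball $\|(u,q)\|_X<\frac14$, where $\|u\|_\infty\le\frac14$. As maps $H^1\to H^{-1}$, the operator $1-\partial_t^2$ is an isometric isomorphism, and multiplication by $2u$ has norm at most $\frac12$. By the Neumann series, $L_u=1-\partial_t^2+2u$ has an inverse of norm at most $2$, which is smooth and Lipschitz in $u$. Thus (4) is the ordinary differential equation

$$
\frac{d}{dr}(u,q)=-\big(L_u^{-1}q_t,\ u_t+q/r\big)
$$

in $X$. Its right side is smooth, bounded and Lipschitz on the ball, uniformly for $r\ge r_0$. By the Picard–Lindelöf theorem, a solution exists, is smooth in $r$, and continues as long as it stays away from the boundary of the ball.

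Lemma 1 with $U=Q=0$ gives $dE/dr\le0$. Hence

$$
\|(u,q)(r)\|_X^2\le2E(r)\le 2E(r_0)\le3\|(u_0,q_0)\|_X^2\le\tfrac3{64}<\tfrac1{16},
$$

so the solution is global.

For the regularity in $t$, put $w=u-u_{tt}+u^2$. Equation (1) reads

$$
w_{rr}+r^{-1}w_r+w=u+u^2 .
$$

This is a linear ordinary differential equation for $w$ with scalar coefficients. Its data $w(r_0)$ and $w_r(r_0)=-q_0'$ lie in $H^\infty$. Suppose $u\in C^\infty([r_0,\infty);H^k)$ for some $k\ge1$. Since $H^k$ is an algebra, variation of constants puts $w$ in the same class. Then

$$
u=(1-\partial_t^2)^{-1}(w-u^2)\in C^\infty([r_0,\infty);H^{k+2}).
$$

Induction from $k=1$ finishes the proof. ∎

### Step 3. The approximate solution

Put $N=A^2-A_{\tau\tau}$, so that (2) reads $2A_\rho+A/\rho=N_\tau$, or $(\sqrt\rho\,A)_\rho=\frac12\sqrt\rho\,N_\tau$. Define $B$ and $K$ by

$$
\sqrt\rho\,B=\sqrt{\rho_0}\,B_0+\frac12\int_{\rho_0}^{\rho}\sqrt\sigma\,N(\sigma,\cdot)\,d\sigma,\qquad K=\frac12\Big(N+\frac B\rho\Big). \tag{7}
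$$

Then $B_\tau=A$, and therefore, by (2),

$$
K_\tau=A_\rho+A/\rho=N_\tau-A_\rho. \tag{8}
$$

Since $A\in C(H^5)$ as a function of $\rho$, equation (2) gives $A\in C^1(H^2)$. Hence $N$, $B$ and $K$ lie in $C^1(L^2)\cap C(H^1)$. All the corresponding norms are $\lesssim1$.

Evaluating at $(\rho,\tau)=(\varepsilon^3r,\varepsilon(t-r))$, set

$$
U=\varepsilon^2A,\qquad Q=\varepsilon^2A+\varepsilon^4K .
$$

Then $(U,Q)\in C^1(I;X)$ and $U-U_{tt}+U^2=\varepsilon^2A+\varepsilon^4N$. Using $\partial_t=\varepsilon\partial_\tau$, $\partial_r=\varepsilon^3\partial_\rho-\varepsilon\partial_\tau$, $r^{-1}=\varepsilon^3\rho^{-1}$ and (8), we find the residuals exactly:

$$
\begin{aligned}
f&=\varepsilon^5(A_\rho-N_\tau+K_\tau)+\varepsilon^7N_\rho=\varepsilon^7N_\rho,\\
g&=\varepsilon^5(A_\rho+A/\rho-K_\tau)+\varepsilon^7(K_\rho+K/\rho)=\varepsilon^7(K_\rho+K/\rho).
\end{aligned} \tag{9}
$$

Also $U_r=\varepsilon^5A_\rho-\varepsilon^3A_\tau$. Passing from $L^2(d\tau)$ to $L^2(dt)$ multiplies norms by $\varepsilon^{-1/2}$. So, uniformly on $I$,

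$$
\|(U,Q)(r_0)\|_X+\|U\|_\infty\lesssim\varepsilon^{3/2},\qquad \|U_r\|_\infty\lesssim\varepsilon^3,\qquad \|f\|+\|g\|\lesssim\varepsilon^{13/2}. \tag{10}
$$

### Step 4. Conclusion

By density, choose $u_0,q_0\in H^\infty$ with $\|(u_0,q_0)-(U,Q)(r_0)\|_X\le\varepsilon^{7/2}$. By (10), for $\varepsilon_0$ small we have $\|(u_0,q_0)\|_X\le\frac18$ and $\|U\|_\infty\le\frac14$ on $I$.

Let $(u,q)$ be the global solution from Lemma 2. Then (6) holds on all of $I$, and (5) and (10) give

$$
\frac{dE}{dr}\lesssim\varepsilon^3E+\varepsilon^{13/2}E^{1/2}\lesssim\varepsilon^3(E+\varepsilon^7),\qquad E(r_0)\le\tfrac32\varepsilon^7 .
$$

The interval $I$ has length $(\rho_1-\rho_0)\varepsilon^{-3}$, so Gronwall's inequality gives $E\lesssim\varepsilon^7$ on $I$. By (6),

$$
\sup_{r\in I}\|u-U\|_{H^1}\lesssim\varepsilon^{7/2}.
$$

This proves Theorem 1, and with it Theorem A. ∎

## 3. Comparison with the original proof

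| | Proof in [1] | Section 2 |
|---|---|---|
| Unknown | $v=u+u^2$, with a power-series nonlinearity | $u$ itself, with a quadratic nonlinearity |
| Residual | Long expansion, estimated with and without $\partial_t^{-1}$ | The two exact formulas (9) |
| Energy | Two levels, with 27 numbered terms | The single identity (5) |
| Second $r$-derivative of the error | Two auxiliary lemmas | Does not occur |
| Existence on $I$ | Bootstrap on a nonlinear error inequality | The case $U=Q=0$ of (5) |

The source of the simplification is as follows. The residual of $U$ in the second-order equation (1) is $(\partial_r+r^{-1})f-g_t$. The method of [1] must apply $\partial_t^{-1}$ to its residual. This expression contains a multiple of $A^2$, which has nonzero mean, and that forces the substitution $v=u+u^2$ [1, Remark 5].

In system (4) only $f$ and $g$ themselves need to be small in $L^2$, so the obstruction never arises. In addition, keeping $u-u_{tt}$ together under $\partial_r$ makes the basic energy control the $H^1$ norm of the error. No second energy estimate is needed.

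## 4. Supplement: proof of Theorem 2

Step 4 applies to any pair in $C^1(I;X)$ that satisfies (10). We build such a pair by correcting $(U,Q)$ with a solution of the linear wave system.

Define $B,K,U,Q$ as in Step 3. Now $\|B\|_\infty\lesssim1$ and $B_\tau=A$, but $B$ need not lie in $L^2$. Formulas (9) still hold in the sense of distributions, and the bounds on $U$, $U_r$ and $f$ are unchanged. By (7), $2B_\rho=N-B/\rho$, so

$$
g=g_0-h,\qquad g_0=\varepsilon^7\Big(\frac{N_\rho}2+\frac{3N}{4\rho}\Big),\qquad h=\frac{\varepsilon^7B}{4\rho^2}.
$$

Here $\|g_0\|\lesssim\varepsilon^{13/2}$. To remove $h$, we solve

$$
Z_r+Y_t=0,\qquad Y_r+\frac Yr+Z_t=h,\qquad Z(r_0)=0,\quad Y(r_0)=Y_0, \tag{11}
$$

where $Y_0(t)=-\varepsilon^4B_0(\varepsilon(t-r_0))/(2\rho_0)$.

**The corrector.** Let $W$ be the Banach space of bounded functions $\phi(t)$ with $\phi'\in H^2$, with norm

$$
\|\phi\|_W=\varepsilon^{-4}\|\phi\|_\infty+\sum_{j=1}^3\varepsilon^{-7/2-j}\|\partial_t^j\phi\| .
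$$

Translations act isometrically and strongly continuously on $W$. Since $B$ is bounded and $B_\tau=A$, we have $\|Y_0\|_W\lesssim1$, and $h\in C(I;W)$ with $\|h\|_W\lesssim\varepsilon^3$.

For $V_\pm=Y\pm Z$, system (11) becomes $(\partial_r\pm\partial_t)V_\pm=h-Y/r$, that is,

$$
V_\pm(r,t)=Y_0\big(t\mp(r-r_0)\big)+\int_{r_0}^r\Big(h-\frac{V_++V_-}{2\sigma}\Big)\big(\sigma,\,t\mp(r-\sigma)\big)\,d\sigma .
$$

Picard iteration solves this linear Volterra system in $C(I;W)^2$. We have $\int_I\|h\|_W\,dr\lesssim1$ and $\int_I dr/r=\log(\rho_1/\rho_0)$. Gronwall's inequality therefore gives

$$
\|Y\|_W+\|Z\|_W\lesssim1\quad\text{on }I. \tag{12}
$$

**The corrected pair.** Put $\tilde U=U+Z$ and $\tilde Q=Q+Y$. By (11), its residuals are

$$
\tilde g=g_0,\qquad \tilde f=f+(-Z_{tt}+2UZ+Z^2)_r=f+Y_{ttt}+2U_rZ-2\tilde UY_t .
$$

Since $Z(r_0)=0$ and $Z_r=-Y_t\in C(I;H^2)$, we have $\tilde U\in C^1(I;H^1)$. By the choice of $Y_0$,

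$$
\tilde Q(r_0)=\big(\varepsilon^2A+\tfrac12\varepsilon^4N\big)\big|_{\rho=\rho_0},
$$

which has $L^2$ norm $\lesssim\varepsilon^{3/2}$. Also $(r\tilde Q)_r=r(g_0-\tilde U_t)\in C(I;L^2)$. Hence $(\tilde U,\tilde Q)\in C^1(I;X)$.

By (12), $\|\tilde U\|_\infty\lesssim\varepsilon^2$ and $\|\tilde U_r\|_\infty\le\|U_r\|_\infty+\|Y_t\|_{H^1}\lesssim\varepsilon^3$. Finally,

$$
\begin{aligned}
\|\tilde f\|&\le\|f\|+\|Y_{ttt}\|+2\|U_r\|\,\|Z\|_\infty+2\|\tilde U\|_\infty\|Y_t\|\\
&\lesssim\varepsilon^{13/2}+\varepsilon^{13/2}+\varepsilon^{5/2}\varepsilon^4+\varepsilon^2\varepsilon^{9/2}\lesssim\varepsilon^{13/2}.
\end{aligned}
$$

So $(\tilde U,\tilde Q)$ satisfies (10). Step 4 gives a smooth global solution $u$ with $\|u-\tilde U\|_{H^1}\lesssim\varepsilon^{7/2}$ on $I$. Since $\|\tilde U-U\|_\infty=\|Z\|_\infty\lesssim\varepsilon^4$, estimate (3) follows. ∎
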